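\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bG}{\overline{G}}
\newcommand{\Drutu}{Dru\c{t}u}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title[Relative hyperbolicity as a coarse property]{Relative hyperbolicity
as a coarse property of arbitrary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We formulate the \Drutu--Sapir definition of relative hyperbolicity for
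countable groups that need not be finitely generated, and we prove that it
is equivalent to the definitions of Gromov, Bowditch, and Osin.

We then show that neither the group action nor the peripheral subgroups
need to be given. An infinite group of any cardinality has a nontrivial
system of thin triangles if and only if it is hyperbolic relative to
proper subgroups or is countable and locally finite.
Consequently relative hyperbolicity is invariant under coarse equivalence
of arbitrary groups. \Drutu's control of the peripheral subgroups extends
to all one-ended groups. For countable groups in general it holds after
splitting over finite subgroups, and an example shows that the splitting
is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The class of relatively hyperbolic groups goes back to Gromov \cite{Gro87}.
Its finitely generated members have a purely metric description, found by
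\Drutu--Sapir with Osin \cite{DS05}: the Cayley graph is asymptotically
tree-graded with respect to the peripheral cosets.
\Drutu\ \cite{Dru09} developed this description into two rigidity theorems.
\begin{enumerate}
\item If the Cayley graph of a finitely generated group is asymptotically
tree-graded with respect to arbitrary subsets, none of them coarsely dense,
then the group is hyperbolic relative to proper subgroups.
\item Being hyperbolic relative to proper subgroups is a quasi-isometry
invariant of finitely generated groups.
\end{enumerate}
The purpose of this article is to obtain the metric description and both
rigidity theorems without finite generation.

\subsection{Metric definitions without finite generation}

Hruska proved that the definitions of Gromov, Bowditch, and Osin agree for
countable groups \cite[Theorem~1.1]{Hru10}. He pointed out that the
\Drutu--Sapir definition had no known counterpart in that generality.
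Gerasimov--Potyagailo \cite{GP15} later showed that the definitions of
Bowditch and Osin, and a dynamical definition due to Gerasimov, agree for
groups of any cardinality. All of these conditions involve the algebraic
structure of the group or one of its actions.

A countable group $G$ has a proper left invariant metric, unique up to
coarse equivalence. Unless $G$ is finitely generated this metric is not
coarsely geodesic, so it cannot be used directly in the \Drutu--Sapir
definition. We use two substitutes, defined precisely in
Section~\ref{sec:notions}. Neither is required to be equivariant.

A \emph{tree-graded model} is a coarse embedding of $G$ in an
asymptotically tree-graded space, such that every path staying far from
$G$ lies in a single piece.
A \emph{thin system} assigns a set $I(a,b)\subseteq G$ to each pair
$a,b\in G$, so that
\[
  I(a,b)\subseteq \bigl(I(a,c)\cup I(c,b)\bigr)D
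  \qquad\text{and}\qquad
  I(a,ag)\subseteq aE_g
\]
for some finite sets $D$ and $E_g$. The sets $I(a,b)$ need not be paths,
and they may be empty. A subset of $G$ is \emph{horospherical} if for
$a,b$ in the subset, $I(a,b)$ stays uniformly close to $\{a,b\}$. The
system is \emph{trivial} if $G$ itself is horospherical.

\begin{thm}\label{thm:pairs}
Let $G$ be any group and $\PP$ a finite collection of infinite subgroups.
The following are equivalent.
\begin{enumerate}
\item $(G,\PP)$ is relatively hyperbolic in the sense of Bowditch and Osin.
\item $G$ is finitely generated relative to $\PP$ and has a thin system in
which the peripheral cosets are uniformly horospherical, and every infinite
horospherical set lies in a neighborhood of exactly one peripheral coset.
\end{enumerate}
If $G$ is countable, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{2}
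\item The pair $(G,\PP)$ has a tree-graded model.
\item $G$ is finitely generated relative to $\PP$, and some
\textup{(}every\textup{)} weighted Cayley graph of $(G,\PP)$ is
asymptotically tree-graded with respect to the subgraphs spanned by the
peripheral cosets.
\end{enumerate}
\end{thm}

Condition (4) includes the definition of \Drutu--Sapir as the case of
finitely many generators of weight one.

\subsection{Forgetting the peripheral subgroups}

Call a group \emph{properly relatively hyperbolic} if it is infinite and
hyperbolic relative to a finite, possibly empty, collection of proper
subgroups. The next theorem recognizes these groups from their coarse
geometry alone. It assumes neither relative finite generation nor any
family of subgroups.

\begin{thm}\label{thm:groups}
For an infinite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has a nontrivial thin system.
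\item $G$ is properly relatively hyperbolic, or $G$ is countable and
locally finite.
\end{enumerate}
If $G$ is countable, they are also equivalent to the following.
\begin{enumerate}
\setcounter{enumi}{2}
\item $G$ has a tree-graded model in which no neighborhood of a piece
contains the image of $G$.
\end{enumerate}
\end{thm}

The two alternatives in (2) exclude each other. The locally finite groups
appear for the same reason that they appear in the theory of ends.

\begin{thm}[Coarse invariance]\label{thm:invariance}
Let $(G,\PP)$ be relatively hyperbolic, and let $\phi\colon G'\to G$ be a
coarse equivalence of groups. Call a subgroup of $G'$
\emph{$\phi$--parabolic} if $\phi$ maps it into a neighborhood of a
peripheral coset.
\begin{enumerate}
\item If $G$ is infinite and $G\notin\PP$, then $G'$ is properly relatively
hyperbolic.
\item If $G'$ is finitely generated or one-ended, then $G'$ is hyperbolic
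relative to finitely many $\phi$--parabolic subgroups.
\item If $G'$ is countable, then $G'$ acts on a tree with finite edge
stabilizers so that every vertex stabilizer is hyperbolic relative to
finitely many $\phi$--parabolic subgroups.
\end{enumerate}
\end{thm}

The finitely generated case of (1) and (2) is \Drutu's theorem. The tree
in (3) cannot be omitted. Indeed the free group of countably infinite rank
is coarsely equivalent to a group that is hyperbolic relative to a locally
finite subgroup (Proposition~\ref{prop:example}). Parts (1) and (2) have no
cardinality restriction. We have not proved (3) for uncountable groups.

\subsection{Methods and earlier work}

Thinness of the sets $I(a,b)$ is modeled on Sisto's relative Rips condition
\cite{Sis12} for the transition points of \cite{Hru10}, and on Gerasimov's
alternative hyperbolicity \cite{Ger12}. An invariant thin system is
essentially a perspective divider in the sense of \cite{Ger12}. Gerasimov
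showed that such a divider on the vertices of a \emph{connected} graph with
finitely many edge orbits can be completed to a relatively hyperbolic
action. We use the same completion, followed by the theorems of
\cite{Ger09,GP15}. The idea of combining all translates of a noninvariant
structure is present in \cite{Dru09}. Mandal--Tomar \cite{MT26} have
adapted \Drutu's argument in a different direction, to compactly generated
totally disconnected groups. The equivalence of (1) and (4) in
Theorem~\ref{thm:pairs} is close to the results of \cite{Hru10,Sis12}.

The main new difficulty is the absence of a connected graph. Without one,
the completion need not be compact, and the action on it need not be a
convergence action. We show that either every element of $G$ can be
approximated from cosets of a fixed finitely generated subgroup, or else
$G$ contains a nontrivial almost invariant set. The second case is handled
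by the theory of Dicks--Dunwoody \cite{DD89}.

\subsection{Summary of the sections}

Section~\ref{sec:notions} contains the definitions and the results quoted
from the literature. In Section~\ref{sec:thin} we extract thin systems
from fine graphs and from tree-graded models. Section~\ref{sec:completion}
shows that a thin system with an approximation property yields a relatively
hyperbolic structure, and Section~\ref{sec:approx} verifies that property.
Theorems \ref{thm:pairs} and~\ref{thm:groups} are proved in
Section~\ref{sec:equiv}. Section~\ref{sec:structure} describes an arbitrary
thin system on a countable group. Finally, in Section~\ref{sec:apps} we
prove Theorem~\ref{thm:invariance} and give the example.

\section{Notions of relative hyperbolicity for arbitrary groups}
\label{sec:notions}

Throughout, $\PP$ is a finite collection of infinite subgroups of $G$.
A \emph{peripheral coset} is a left coset $gP$ with $P\in\PP$. Cosets of
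different members of $\PP$ are regarded as different. We continue the
numbering (RH-1)--(RH-6) of the definitions in \cite{Hru10}.

\subsection{Coarse geometry and ends}

A \emph{neighborhood} of $Z\subseteq G$ is a set $ZF$ with $F$ finite.
A map $\phi\colon G'\to G$ is \emph{controlled} if for each finite
$F'\subseteq G'$ there is a finite $F\subseteq G$ with
$\phi(aF')\subseteq\phi(a)F$ for all $a$. It is a \emph{coarse
equivalence} if in addition there is a controlled map $\psi\colon G\to G'$
such that $a^{-1}\psi\phi(a)$ and $b^{-1}\phi\psi(b)$ take finitely many
values. For countable groups this is the usual notion for proper left
invariant metrics. For finitely generated groups it is quasi-isometry.

A map $\iota$ from $G$ to a metric space is a \emph{coarse embedding} if
$d(\iota a,\iota b)$ is bounded on a set of pairs $(a,b)$ exactly when
$a^{-1}b$ takes finitely many values on that set. We write $\cN_r$ for
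closed metric neighborhoods.

A set $U\subseteq G$ is \emph{almost invariant} if $U\triangle Ug$ is finite
for all $g$. An infinite group is \emph{one-ended} if each almost invariant
set is finite or cofinite. Actions on trees are without inversions.

\begin{thm}[{\cite[III.1.1 and IV.6.10]{DD89}}]\label{thm:DD}
Let $G$ be any group.
\begin{enumerate}
\item \textup{(Almost Stability)} Let $\cE$ be a $G$--set with finite
stabilizers, and let $U\subseteq\cE$ be such that $U\triangle gU$ is finite
for all $g$. Then the subsets that differ from $U$ by a finite set form the
vertex set of a $G$--tree with finite edge stabilizers.
\item If $G$ is infinite, the following are equivalent: $G$ is not
one-ended; $G$ acts on a tree with finite edge stabilizers and no fixed
vertex; $G$ splits nontrivially over a finite subgroup or is countable and
locally finite.
\end{enumerate}
\end{thm}

\subsection{Fine graphs and convergence actions}

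We call $(G,\PP)$ \emph{relatively hyperbolic} if it satisfies Bowditch's
condition (RH-4) \cite{Bow12}. That is, $G$ acts with finite edge
stabilizers and finitely many edge orbits on a connected hyperbolic graph
$K$, each edge of $K$ lies in finitely many circuits of each length, and
$\PP$ represents the conjugacy classes of infinite vertex stabilizers.
This is equivalent to Osin's definition \cite{Osi06} for all groups
\cite[Theorem~3.1]{GP15}. In particular $G$ is then finitely presented
relative to $\PP$.

Two vertices of $K$ are joined by finitely many geodesics. Hence two
distinct vertices have finite common stabilizer, and the peripheral cosets
correspond bijectively to the vertices with infinite stabilizer.

Suppose $G$ acts on a compact Hausdorff space, properly discontinuously on
distinct triples. A limit point $p$ is \emph{conical} if there is an
infinite set $S\subseteq G$ such that, for each $q\ne p$, the closure of
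$\{(sq,sp)\mid s\in S\}$ misses the diagonal.

\begin{thm}[{\cite[Main Theorem]{Ger09}, \cite[Theorems A and 3.1]{GP15}}]
\label{thm:Ger}
Suppose $G$ acts on a compact Hausdorff space, properly discontinuously on
distinct triples, cocompactly on distinct pairs, and with at least two
limit points. Then the nonconical limit points form finitely many orbits
and have infinite stabilizers. The group $G$ is hyperbolic relative to the
stabilizers of orbit representatives.
\end{thm}

\begin{thm}[{\cite[Theorem 2.44]{Osi06}, \cite[Theorem A]{GP15}}]
\label{thm:star}
Let $(G,\PP)$ be relatively hyperbolic with $G\notin\PP$. Every finite
subset of $G$ lies in a finitely generated subgroup $G_0$ with the
following properties. The group $G$ is the fundamental group of a
star-shaped graph of groups with central group $G_0$, outer groups
$P\in\PP$, and edge groups $G_0\cap P$. Moreover $G_0$ is hyperbolic
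relative to the infinite edge groups.
\end{thm}

A locally finite group is not a nontrivial amalgam. Thus
Theorem~\ref{thm:star} shows that a properly relatively hyperbolic group is
not locally finite.

\subsection{Tree-graded models}

A geodesic space $X$ is \emph{asymptotically tree-graded} with respect to a
collection $\cA$ of subsets, which we call \emph{pieces}, if every
asymptotic cone of $X$ is tree-graded with respect to the limits of pieces
\cite{DS05}. Roughly, distinct limits share at most one point, and each
nontrivial simple geodesic triangle lies in one of them.

\begin{defn}[RH-7]
A \emph{tree-graded model} for a countable group $G$ consists of an
asymptotically tree-graded space $(X,\cA)$ and a coarse embedding
$\iota\colon G\to X$ such that, for some $r$, every path in
$X-\cN_r(\iota G)$ lies in a piece.

It is a model for the \emph{pair} $(G,\PP)$ if the pieces $A_{gP}$ are
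indexed bijectively by the peripheral cosets, the inclusions
$\iota(gP)\subseteq\cN_r(A_{gP})$ hold for some $r$, and for each $s$ there
is a finite $F$ with $\iota^{-1}\bigl(\cN_s(A_{gP})\bigr)\subseteq gPF$ for
all $gP$.
\end{defn}

Suppose $G$ is countable and is generated by the members of $\PP$ and a
finite set $S$. For each $P\in\PP$ choose a generating set $S_P$ and a
weight function $S_P\to\{1,2,\dots\}$ with finite fibers. Give the elements
of $S$ weight one. The \emph{weighted Cayley graph} is the Cayley graph for
$S\sqcup\bigsqcup S_P$, with the weights as edge lengths. The subgraph
\emph{spanned} by $gP$ is the union $A_{gP}$ of the $S_P$--edges at the
vertices of $gP$.

A point of a geodesic is \emph{$(\mu,R)$--deep} if it lies on a subsegment
whose two endpoints are in $\cN_\mu(A)$ for some $A\in\cA$ and are at
distance more than $R$ from the point. Otherwise it is a \emph{transition
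point}.

\begin{thm}[\Drutu--Sapir, Sisto]\label{thm:Sisto}
Let $(X,\cA)$ be asymptotically tree-graded. For suitable $\mu$, $R$,
and~$\kappa$ the following hold.
\begin{enumerate}
\item For each $s$, the sets $\cN_s(A)\cap\cN_s(A')$ with $A\ne A'$ have
uniformly bounded diameter.
\item For each $s$, the transition points of geodesics with both ends in
some $\cN_s(A)$ are uniformly close to the ends.
\item Each transition point on a side of a geodesic triangle is within
$\kappa$ of a transition point on another side.
\item A subsegment consisting of deep points lies in $\cN_\kappa(A)$ for
some $A$.
\item There are maps $\pi_A\colon X\to A$ with
$d(x,\pi_Ax)\le d(x,A)+\kappa$ and $d(\pi_Ax,\pi_Ay)\le d(x,y)+\kappa$, such
that $\pi_A(A')$ has diameter at most $\kappa$ for $A'\ne A$.
\end{enumerate}
Conversely, let $\cA$ be a collection of uniformly coarsely embedded
connected subgraphs of a connected graph $X$. If attaching a combinatorial
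horoball to each of them gives a hyperbolic space, then $(X,\cA)$ is
asymptotically tree-graded.
\end{thm}

For (1)--(4) see \cite[Section~4]{DS05} and \cite[Proposition~4.6 and its
proof]{Sis12}. For (5) see \cite[Lemma~2.3 and Theorem~2.14]{Sis13}. The
last assertion is part of \cite[Theorem~1.1]{Sis12}.

\subsection{Thin systems}

\begin{defn}
A \emph{thin system} on a group $G$ is a family of subsets
$I(a,b)=I(b,a)$ of $G$, for $a,b\in G$, with $I(a,a)=\emptyset$ and the
following properties.
\begin{itemize}
\item[(T1)] There is a finite set $D$ with
$I(a,b)\subseteq\bigl(I(a,c)\cup I(c,b)\bigr)D$ for all $a,b,c$.
\item[(T2)] For each $g$ there is a finite set $E_g$ with
$I(a,ag)\subseteq aE_g$ for all $a$.
\end{itemize}
We always take $1\in D=D^{-1}$. A set $Z$ is \emph{horospherical} if there
is a finite set $C$ with $I(a,b)\subseteq\{a,b\}C$ for all $a,b\in Z$.
A family of sets is \emph{uniformly} horospherical if one $C$ serves for
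all of them.

The system \emph{realizes} $\PP$ if the peripheral cosets are uniformly
horospherical and each infinite horospherical set lies in a neighborhood of
exactly one peripheral coset.
\end{defn}

\begin{defn}[RH-8]
The pair $(G,\PP)$ satisfies (RH-8) if $G$ is finitely generated relative
to $\PP$ and some thin system on $G$ realizes $\PP$.
\end{defn}

\section{Thin systems: properties and examples}\label{sec:thin}

Apply (T1) repeatedly to a sequence $a_0,\dots,a_n$, either by bisecting it
or by removing one term at a time. If $n\le 2^k$, we obtain
\begin{equation}\label{eq:chain}
  I(a_0,a_n)\subseteq\bigcup_{i=1}^n I(a_{i-1},a_i)D^k
  \quad\text{and}\quad
  I(a_0,a_n)\subseteq\bigcup_{i=1}^n I(a_{i-1},a_i)D^i .
\end{equation}
Together with (T2), this shows that neighborhoods of horospherical sets are
horospherical. Finite sets are horospherical by (T2).

\begin{lem}\label{lem:maximal}
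Suppose $I$ realizes $\PP$. Then each infinite horospherical subgroup lies
in $gPg^{-1}$ for exactly one peripheral coset $gP$. In particular $\PP$ is
a set of representatives of the conjugacy classes of maximal infinite
horospherical subgroups.
\end{lem}

\begin{proof}
If an infinite subgroup $H$ lies in $gPF$, then it also lies in $hgPF$ for
each $h\in H$. By uniqueness $hgP=gP$, so $H\le gPg^{-1}$. The remaining
assertions hold because $gPg^{-1}$ is a neighborhood of $gP$.
\end{proof}

A thin system $J$ is \emph{normalized} if $J(ga,gb)=gJ(a,b)$ for all
$g,a,b$, and if $a,b\in J(a,b)$ whenever $a\ne b$.

\begin{lem}\label{lem:normalize}
Let $I$ be a thin system. For $a\ne b$ put
\[
  J(a,b):=\{a,b\}\cup\bigcup_{g\in G}g^{-1}I(ga,gb).
\]
Then $J$ is a normalized thin system, and $J$--horospherical sets are
$I$--horospherical. If $I$ realizes $\PP$, then so does $J$.
\end{lem}

\begin{proof}
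Each translate $g^{-1}I(ga,gb)$ satisfies (T1) and (T2) with the same sets
$D$ and $E_g$, and these conditions pass to unions. The second assertion
holds since $I(a,b)\subseteq J(a,b)$. If the cosets of $P$ are
$I$--horospherical with a common set $C$, they are $J$--horospherical with
the set $C\cup\{1\}$.
\end{proof}

\begin{lem}\label{lem:pullback}
Let $\phi\colon G'\to G$ be a coarse equivalence and $I$ a thin system on
$G$. Then $G'$ has a thin system for which a set $Z$ is horospherical if
and only if $\phi(Z)$ is $I$--horospherical.
\end{lem}

\begin{proof}
Put $I'(a,b):=\psi\bigl(I(\phi a,\phi b)\bigr)$, where $\psi$ is a coarse
inverse. Property (T1) holds because $\psi$ is controlled. For $x\in G$ and
$a\in G'$, the element $\phi(a)^{-1}x$ is confined to a finite set exactly
when $a^{-1}\psi(x)$ is. This gives (T2) and the last assertion.
\end{proof}

The thinness in the next proposition is known
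\cite[Theorem~3.26]{Osi06}, \cite{Ger12}. We include a proof for
completeness.

\begin{prop}\label{prop:fine}
If $(G,\PP)$ is relatively hyperbolic, then an infinite set lies in a
neighborhood of at most one peripheral coset, and $\PP$ is realized by a
$G$--invariant thin system.
\end{prop}

\begin{proof}
Let $K$ be as in (RH-4). If $gP$ corresponds to the vertex $v$, then $Z$
lies in a neighborhood of $gP$ exactly when $Z^{-1}v$ is finite. The first
assertion follows, since pairs of distinct vertices have finite
stabilizers.

Choose an integer $\delta\ge1$ such that each vertex on a side of a
geodesic triangle in $K$ is within $\delta$ of a vertex on another side.
Let $e$ be an edge of one side $\gamma$ that lies on neither of the other
two sides. We claim that some circuit of length at most $150\delta$
contains both $e$ and an edge of another side.

Extend $e$ along $\gamma$ by $10\delta$ in both directions, stopping at an
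end of $\gamma$ if necessary, to get a segment $\gamma'$. Join the ends of
$\gamma'$ to vertices $p,q$ of the other sides by \emph{bridges} of length
at most $\delta$. At an end of $\gamma$ no bridge is used. Then
$d(p,q)\le23\delta$. If $p$ and $q$ lie on one side, join them along it.
Otherwise let $u$ be the vertex opposite $\gamma$. If $d(p,u)\le50\delta$,
join $p$ to $q$ through $u$. If not, travel $50\delta$ from $p$ toward $u$,
cross to $[q,u]$ by a third bridge, and return to $q$. This bridge exists
by thinness of the triangle $pqu$.

The resulting closed path has length at most $150\delta$, and its bridges
are at distance at least $9\delta$ from $e$. It crosses $e$ once, so it
contains a circuit through $e$. If that circuit had no edge on the other
sides, then a path of bridge edges, of length at most $3\delta$, would join
the two components of $\gamma'-e$. The ends of this path would be at least
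$18\delta$ apart. This proves the claim.

Let $E_0$ be a finite set of representatives of the edge orbits. For
vertices $u,v$ let $I_K(u,v)$ be the set of $x\in G$ such that some
geodesic from $u$ to $v$ contains an edge of $xE_0$. These sets are finite
and equivariant. By the claim and the fineness of $K$, they satisfy (T1).
Fix a vertex $v_0$ and put $I(a,b):=I_K(av_0,bv_0)$. This is an invariant
thin system. If $a,b\in\Stab(v)$, then
$I(a,b)\subseteq\{a,b\}I_K(v_0,v)D$. Hence the peripheral cosets are
uniformly horospherical.

Now let $Z$ be infinite and horospherical, with finite set $C$. Let $W$
consist of $v_0$ and the vertices of the edges in $CE_0$. For $a,b\in Z$,
every edge of a geodesic from $av_0$ to $bv_0$ lies in $aCE_0$ or $bCE_0$.
Therefore $aW\cap bW\ne\emptyset$. It follows that some vertex $v$ lies in
$bW$ for infinitely many $b\in Z$. If $v\notin cW$ for some $c\in Z$, then
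some vertex $u\in cW$ lies in infinitely many of these same sets $bW$. This
is impossible, since the pair $(u,v)$ has finite stabilizer. Thus
$Z^{-1}v\subseteq W$. So $\Stab(v)$ is infinite, and $Z$ lies in a
neighborhood of the corresponding peripheral coset.
\end{proof}

\begin{prop}\label{prop:model}
A tree-graded model $(X,\cA,\iota)$ for $G$ gives a thin system with the
following properties. For each $s$ the sets
$\iota^{-1}\bigl(\cN_s(A)\bigr)$ are uniformly horospherical, and every
infinite horospherical set is contained in such a set.
\end{prop}

\begin{proof}
We use the notation of Theorem~\ref{thm:Sisto}. Put $r_1:=r+R+2$, and
consider a geodesic with ends in $\iota G$. A point of it outside
$\cN_{r_1}(\iota G)$ is the midpoint of a subsegment of length $2R+2$ that
misses $\cN_r(\iota G)$. The subsegment lies in a piece, so the point is
deep. Thus all transition points lie in $\cN_{r_1}(\iota G)$.

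For $a\ne b$ let $I(a,b)$ be the set of $x\in G$ such that $\iota x$ is
within $r_1$ of a transition point of some geodesic from $\iota a$ to
$\iota b$. Since $\iota$ is a coarse embedding, (T2) holds. For the same
reason (T1) follows from Theorem~\ref{thm:Sisto}(3), and the first assertion
follows from Theorem~\ref{thm:Sisto}(2).

Let $Z$ be infinite and horospherical. The transition points of geodesics
between points of $\iota Z$ are uniformly close to their ends. By
Theorem~\ref{thm:Sisto}(4) there is $s$ such that, for $a,b\in Z$ with
$d(\iota a,\iota b)>s$, both $\iota a$ and $\iota b$ lie in $\cN_s(A_{ab})$
for some piece $A_{ab}$. Fix $a,b\in Z$ very far apart and put $A:=A_{ab}$.
Suppose $c\in Z$ and $\iota c$ is more than $s$ from both $\iota a$ and
$\iota b$. If both $A_{ac}$ and $A_{bc}$ differ from $A$, then by
Theorem~\ref{thm:Sisto}(5) the point $\pi_A(\iota c)$ is close to both
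$\iota a$ and $\iota b$, with a bound depending only on $s$ and $\kappa$.
This contradicts the choice of $a$ and $b$. Hence
$\iota Z\subseteq\cN_{2s}(A)$.
\end{proof}

\section{The completion}\label{sec:completion}

In this section and the next, $J$ is a normalized thin system on $G$.
Note that every set $J(a,b)$ is finite.

\begin{defn}
The system $J$ has the \emph{approximation property} if for each finite
$F\subseteq G$ there is a finitely generated subgroup $L$ such that the
following holds. For all $y,w\in G$ there is $w'\in L\cup yL$ with
\[
  J(w,w')\cap(F\cup yF)=\emptyset .
\]
\end{defn}

Our goal is the following theorem.

\begin{thm}\label{thm:completion}
If $J$ has the approximation property, then $J$ realizes a finite
collection $\QQ$ such that $(G,\QQ)$ is relatively hyperbolic.
\end{thm}

We begin with finitely generated subgroups. The first lemma is a version of
the usual argument for guessing geodesics.

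\begin{lem}\label{lem:guess}
Let $L$ be a subgroup with a finite symmetric generating set
$S\supseteq D$ and word metric $d$. There is $\kappa$ such that for all
$a,b\in L$, the set $J(a,b)\cap L$ lies within $\kappa$ of each word
geodesic from $a$ to $b$.
\end{lem}

\begin{proof}
Let $\kappa_0$ bound the lengths of the elements of $J(1,s)\cap L$ for
$s\in S$. Let $p\in J(a,b)\cap L$, and let $q$ be a vertex of the geodesic
nearest to $p$. By (T1) and symmetry we may assume $p\in J(q,b)D$. Let
$q=q_0,\dots,q_n=b$ be vertices of the geodesic with
$d(q,q_i)=\min\{2^i-1,d(q,b)\}$, where $n$ is minimal.

By the second formula in \eqref{eq:chain} we have
$p\in J(q_{i-1},q_i)D^{i+1}$ for some $i\ge1$. Since
$d(q_{i-1},q_i)\le2^{i-1}$, the first formula gives $p\in J(q',q's)D^{2i}$
for some $s\in S$ and some vertex $q'$ between $q_{i-1}$ and $q_i$. As
$p\in L$ and $D\subseteq L$, we get $d(p,q')\le2i+\kappa_0$. Therefore
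\[
  2^{i-1}-1\le d(q,q')\le 2\,d(p,q')\le4i+2\kappa_0 .
\]
This bounds $i$, and hence it bounds $d(p,q)$.
\end{proof}

Call $Z\subseteq G$ \emph{$F$--small} if $J(a,b)\cap F=\emptyset$ for all
$a,b\in Z$. By (T1), each set $\{w\mid J(u,w)\cap FD=\emptyset\}$ is
$F$--small. We consider two conditions on a subgroup $H$.
\begin{itemize}
\item[(C1)] For each finite $F\subseteq H$, the group $H$ is a finite union
of $F$--small sets.
\item[(C2)] For each finite $F\subseteq H$ and all but finitely many
$y\in H$, every $w\in H$ satisfies $J(w,y)\cap F=\emptyset$ or
$J(w,1)\cap yF=\emptyset$.
\end{itemize}

\begin{lem}\label{lem:C12}
Every finitely generated subgroup $L\supseteq D$ satisfies \textup{(C1)} and
\textup{(C2)}. If $J$ has the approximation property, then so does $G$.
\end{lem}

\begin{proof}
Use the notation of Lemma~\ref{lem:guess}, and choose an integer $\rho$
greater than $\kappa+\max_{x\in FD}d(1,x)$. Each $w\in L$ with
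$d(1,w)\ge\rho$ is joined to a point $u$ of the sphere of radius $\rho$ by
a geodesic outside the open ball. Then $J(u,w)\cap FD=\emptyset$. The ball
is finite and singletons are $F$--small, so (C1) holds for $L$. If both
alternatives of (C2) fail, then Lemma~\ref{lem:guess} gives
\[
  d(w,y)\ge d(w,1)+d(1,y)-2\rho,\qquad
  d(w,1)\ge d(w,y)+d(1,y)-2\rho .
\]
So $d(1,y)\le2\rho$, which proves (C2) for $L$.

Now let $F\subseteq G$ be finite. Let $L$ be given by the approximation
property for $FD^2$, enlarged to contain $F\cup D$. Write $L$ as a finite
union of $FD^2$--small sets $Z$. The corresponding sets
\[
  \{\,w\in G\mid J(w,w')\cap FD^2=\emptyset\text{ for some }w'\in Z\,\}
\]
cover $G$, and they are $F$--small by \eqref{eq:chain}. This proves (C1)
for $G$.

For (C2), let $L'$ be generated by $L$ and the sets $J(1,s)$, where $s$
runs over a finite symmetric generating set of $L$. By \eqref{eq:chain} we
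have $J(a,b)\subseteq L'$ for all $a,b\in L$. Given $y$ and $w$, choose
$w'\in L\cup yL$ with $J(w,w')$ disjoint from $FD\cup yFD$. By (T1) it
suffices to show that
\begin{equation}\label{eq:alt}
  J(w',y)\cap FD=\emptyset\qquad\text{or}\qquad J(w',1)\cap yFD=\emptyset .
\end{equation}
If $y\in L'$, then $w'\in L'$, and (C2) for $L'$ gives \eqref{eq:alt} apart
from finitely many $y$. Suppose $y\notin L'$. If $w'\in L$, then
$J(w',1)\subseteq L'$ misses $yFD\subseteq yL'$. If $w'\in yL$, then
$J(w',y)\subseteq yL'$ misses $FD\subseteq L'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
We may assume that $G$ is infinite. For finite $F$ put
$u_F:=\{(a,b)\mid J(a,b)\cap F=\emptyset\}$. By (T1) we have
$u_{FD}\circ u_{FD}\subseteq u_F$, so these sets are a base for a uniform
structure on $G$. It is invariant because $gu_F=u_{gF}$. It induces the
discrete topology because $J$ is normalized, and it is totally bounded by
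(C1). Its completion $\bG$ is therefore a compact Hausdorff $G$--space in
which $G$ is a dense set of isolated points. The closures $\bar u_F$ form a
base of neighborhoods of the diagonal of $\bG$.

\emph{Triples.} Given a compact set $\Theta$ of distinct triples, choose
$F$ so that no two entries of a triple in $\Theta$ form a pair in
$\bar u_F$. By (C2) for $FD$, for all but finitely many $y$ we have
$G=U\cup yV$, where $U$ and $V$ are $F$--small. Then
$\bG=\bar U\cup y\bar V$. A triple in $\Theta\cap y\Theta$ would have at
most one entry in $\bar U$ and at most one in $y\bar V$, which is absurd.
So the action on triples is properly discontinuous. Its limit set is
$\bG-G$.

\emph{Pairs.} Let $\Sigma$ be the closure in $\bG\times\bG$ of
$\{(a,b)\in G^2\mid 1\in J(a,b)\}$. It is compact and misses the diagonal.
The complement of $\bar u_F$ lies in $F\Sigma$. Hence every compact set of
distinct pairs lies in $F\Sigma$ for some finite $F$, and the action on
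pairs is cocompact. Extend $J$ to $\bG$ by
\[
  J(p,q):=\{\,x\in G\mid (p,q)\in x\Sigma\,\}.
\]
This set is nonempty exactly when $p\ne q$. Since $D$ is finite, (T1)
passes to the limit.

Suppose $\bG-G$ is a single point. Then there is a finite $F\subseteq G$
containing an entry of every pair in $\Sigma$. By invariance
$J(a,b)\subseteq\{a,b\}F^{-1}$ for all $a,b\in G$, and we take
$\QQ=\{G\}$. In all other cases Theorem~\ref{thm:Ger} applies and provides
$\QQ$. It remains to show that $J$ realizes $\QQ$.

\emph{A limit point $p$ is conical if and only if $J(1,p)$ is infinite.}
If $p$ is conical, then infinitely many translates of $(1,p)$ lie in one
set $F\Sigma$, so $J(1,p)$ is infinite. Conversely, suppose
$S:=J(1,p)^{-1}$ is infinite. A net in $S$ leaving all finite sets has a
subnet that converges to a constant away from one repelling point. Since
$s(1,p)\in\Sigma$ for $s\in S$, the repelling point is $1$ or $p$. It is not
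the isolated point $1$. So for $q\ne p$, the points $sq$ and $s\cdot1$ have
the same limit along the subnet. Thus the pairs $(sq,sp)$ accumulate only
in $\Sigma$, and $p$ is conical.

If $p$ is a nonconical limit point and $a,b\in\Stab(p)$, then (T1) gives
$J(a,b)\subseteq\{a,b\}J(1,p)D$. So the members of $\QQ$ are horospherical.
By invariance their cosets are uniformly horospherical.

Finally let $Z$ be infinite and horospherical, with finite set $C$, and let
$p$ be an accumulation point of $Z$. Let $a\in Z$ and $x\in J(a,p)$. For
$b\in Z$ near $p$ we have $(b,p)\notin xD\Sigma$, so
$x\in J(a,b)D\subseteq\{a,b\}CD$. There are infinitely many such $b$, and
hence $x\in aCD$. We have shown that
\[
  J(1,a^{-1}p)\subseteq CD\qquad\text{for all }a\in Z .
\]
In particular $p$ is nonconical. By (T1), any two distinct points of
$Z^{-1}p$ form a pair in the compact set $CD^2\Sigma$, which misses the
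diagonal. So $Z^{-1}p$ is finite. This means that $Z$ lies in a
neighborhood of $\Stab(p)$, and hence in a neighborhood of a coset of a
member of $\QQ$. The coset is unique by Proposition~\ref{prop:fine}.
\end{proof}

\section{The approximation property}\label{sec:approx}

If $L\supseteq D$ is a subgroup and $Y$ is a union of left cosets of $L$,
then $YD=Y$. So by (T1) the condition $J(a,b)\cap Y=\emptyset$ defines an
equivalence relation on $G$. We call its classes the \emph{$Y$--classes}.

\begin{prop}\label{prop:relfg}
If $G$ is generated by a finite set $S$ and finitely many infinite
horospherical subgroups $P_1,\dots,P_n$, then $J$ has the approximation
property.
\end{prop}

\begin{proof}
Take $S$ symmetric. Enlarge $D$ so that $J(a,b)\subseteq\{a,b\}D$ whenever
$a^{-1}b$ lies in $S$ or in some $P_i$. Given $F$, put
$L_0:=\langle F,D,S\rangle$. Choose finite sets $R_i\subseteq P_i$ with
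$|R_i|>2|FD^2|$, and let $L$ be generated by $L_0$ and the $R_i$.

Let $y,w\in G$ and $Y:=L_0\cup yL_0$. If $w\in Y$, take $w'=w$. Otherwise
choose a sequence $w=a_0,\dots,a_m$ with steps in $S\cup\bigcup P_i$ such
that $a_m$ is its first point in $Y$. By \eqref{eq:chain}, the set
$J(w,a_{m-1})$ misses $Y$. The last step lies in some $P_i$, since $YS=Y$.
Choose $w'\in a_mR_i$ outside $(F\cup yF)D^2$. Then $w'\in L\cup yL$, and
\[
  J(w,w')\subseteq J(w,a_{m-1})D\cup a_{m-1}D^2\cup w'D^2 .
\]
The right side misses $F\cup yF$.
\end{proof}

For Theorem~\ref{thm:groups} we need the next proposition only for
one-ended groups. The relative form is used in Section~\ref{sec:structure}.

\begin{defn}
Let $H\le G$. An $H$--tree is \emph{admissible} if its edge stabilizers are
finite and each horospherical subgroup of $H$ that is not locally finite
fixes a vertex. Let $L_1\le H$ be infinite and finitely generated. We say
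that $H$ is \emph{rigid over} $L_1$ if $H$ fixes a vertex in every
admissible $H$--tree in which $L_1$ fixes a vertex.
\end{defn}

\begin{prop}\label{prop:rigid}
If $G$ is rigid over an infinite finitely generated subgroup $L_1$, then
$J$ has the approximation property.
\end{prop}

\begin{proof}
Let $S$ be a finite symmetric generating set of $L_1$. Given $F$, let $L$
be generated by $F$, $D$, $S$, and the sets $J(1,s)$ with $s\in S$. Fix
$y,w\in G$, and put $Y:=L\cup yL$ and $F_y:=F\cup yF$. Suppose that no
$w'\in Y$ satisfies $J(w,w')\cap F_y=\emptyset$. Let $U$ be the $Y$--class
of $w$. Then $U\cap Y=\emptyset$, and (T1) gives
\begin{equation}\label{eq:blocked}
  J(a,b)\cap F_yD\ne\emptyset\qquad\text{for all }a\in U,\ b\in Y .
\end{equation}
Since $F_yD$ is finite, \eqref{eq:blocked} has two consequences.
\begin{itemize}
\item[(a)] $U\cap YE$ is finite for every finite $E$. Indeed, if $b\in Y$
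and $be\in U$, then $bJ(1,e)$ meets $F_yD$.
\item[(b)] No horospherical set has infinite intersection with both $U$
and $Y$. Otherwise we could choose $a\in U$ and $b\in Y$ in that set with
$\{a,b\}C$ disjoint from $F_yD$.
\end{itemize}
If $a\in U$ and $ag\notin U$, then $aJ(1,g)$ meets $Y$, so
$a\in U\cap YJ(1,g)^{-1}$. Thus $U$ is almost invariant by (a). Moreover
$UL_1=U$, because $J(a,as)\subseteq aL$ misses $Y$ for $a\in U$ and
$s\in S$.

Apply Theorem~\ref{thm:DD}(1) to the right action of $G$ on itself. We get
a $G$--tree $T$ with finite edge stabilizers, whose vertices are the sets
that differ finitely from $U$. The group $L_1$ fixes the vertex $U$. We
claim that $T$ is admissible.

Let $P$ be a horospherical subgroup, with finite set $C$, that contains an
infinite finitely generated subgroup $P_0$. Suppose $gP\cap U$ is infinite.
By (b), the horospherical set $gP(C\cup\{1\})$ has finite intersection
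with $Y$. So all but finitely many $a\in gP$ satisfy $aC\cap Y=\emptyset$.
These elements lie in a single $Y$--class, which must be $U$. Hence for
every coset $gP$, one of the sets $gP\cap U$ and $gP-U$ is finite.

If both sets are nonempty, then the finite one is not invariant under right
multiplication by $P_0$. So $gP$ contains a point of $U\triangle Us$ for one
of the finitely many generators $s$ of $P_0$. This happens for only
finitely many cosets. Therefore $U$ differs finitely from a union of left
cosets of $P$, and that union is a vertex fixed by $P$. The claim follows.

By rigidity $G$ fixes a vertex of $T$, so $U$ is finite or cofinite. But
$U$ contains the infinite set $wL_1$ and misses the infinite set $Y$. This
is a contradiction.
\end{proof}

\begin{cor}\label{cor:oneended}
If $G$ is finitely generated or one-ended, then $J$ realizes a finite
collection $\QQ$ such that $(G,\QQ)$ is relatively hyperbolic.
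\end{cor}

\begin{proof}
For finitely generated $G$ the approximation property holds with $L=G$.
Suppose $G$ is one-ended, and put $L:=\langle D\rangle$. If $L$ is
infinite, then $G$ is rigid over $L$ by Theorem~\ref{thm:DD}(2). In both
cases Theorem~\ref{thm:completion} applies.

Suppose $L$ is finite. If $a$ and $ag$ lie in different $L$--classes, then
$a$ lies in the finite set $LJ(1,g)^{-1}$. So every union of $L$--classes
is almost invariant, hence finite or cofinite. It follows that one class
has a finite complement $F$. Then $1\in J(a,b)$ implies $a\in F$ or
$b\in F$. By invariance $J(a,b)\subseteq\{a,b\}F^{-1}$ for all $a,b$, and
we take $\QQ=\{G\}$.
\end{proof}

\section{Equivalence of the definitions}\label{sec:equiv}

To prove Theorem~\ref{thm:pairs} we show that
$(1)\Longleftrightarrow(2)$, and that
$(1)\Longrightarrow(4)\Longrightarrow(3)\Longrightarrow(2)$ for countable
groups. We prove (4) for every weighted Cayley graph and use it for only
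one. The implication $(1)\Longrightarrow(2)$ is
Proposition~\ref{prop:fine}.

\begin{proof}[Proof of $(2)\Longrightarrow(1)$]
By Lemma~\ref{lem:normalize}, some normalized system $J$ realizes $\PP$. By
Proposition~\ref{prop:relfg} and Theorem~\ref{thm:completion}, it also
realizes a collection $\QQ$ such that $(G,\QQ)$ is relatively hyperbolic.
Lemma~\ref{lem:maximal} shows that $\PP$ and $\QQ$ are sets of
representatives of the same conjugacy classes.
\end{proof}

\begin{proof}[Proof of $(1)\Longrightarrow(4)$]
Let $X$ be a weighted Cayley graph, subdivided into edges of length one.
The induced metric on $G$ is proper and left invariant. The same is true of
the metric on $P$ given by paths in $A_P$. It follows that the subgraphs
$A=A_{gP}$, with their path metrics $d_A$, are uniformly coarsely embedded
in $X$.

For a metric space $Z$ let $\cH(Z)$ be the combinatorial horoball of
\cite{GM08,Hru10}. It has vertices $(z,k)$ for $z\in Z$ and $k\ge0$. Edges
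join $(z,k)$ to $(z,k+1)$, and join $(z,k)$ to $(z',k)$ when
$0<d(z,z')\le2^k$. These graphs are uniformly hyperbolic
\cite[Theorem~4.2]{Hru10}. Let $B$ be obtained from $X$ by attaching
$\cH(A)$ over the vertex set of each $A$. Let $B_0\subseteq B$ be the union
of the $S$--edges and the subgraphs $\cH(gP,d_A)$. Then $B_0$ is Hruska's
augmented space, which is hyperbolic by \cite[Theorem~4.4]{Hru10}.

Suppose a path of length $\ell\ge1$ in $\cH(A)$ joins vertices $(a,k)$ and
$(b,k')$ of $\cH(gP)$. Then $d_A(a,b)\le\ell2^{k+\ell}\le2^{k+2\ell}$. By
passing through level $k+2\ell$, we can join these vertices in $\cH(gP)$ by
a path of length at most $6\ell$.

A loop in $B$ either lies in one $\cH(A)$, or consists of edges of $B_0$
and arcs of the above kind. Replace each arc by the corresponding path in
$\cH(gP)$. The difference is a loop in $\cH(A)$, which has linear coarse
area. The new loop lies in $B_0$ and is at most six times as long as the
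old one, so it also has linear coarse area. Hence $B$ is hyperbolic
\cite[III.H.2]{BH99}. Now apply the last assertion of
Theorem~\ref{thm:Sisto}.
\end{proof}

\begin{proof}[Proof of $(4)\Longrightarrow(3)$]
The inclusion of $G$ in $X$ is a coarse embedding. A path outside
$\cN_1(G)$ lies in one $S_P$--edge, and so in a piece. A path from $G$ to
$A_{gP}$ must meet $gP$, so the remaining conditions of (RH-7) follow from
properness of the metric on $G$.
\end{proof}

\begin{proof}[Proof of $(3)\Longrightarrow(2)$]
The system of Proposition~\ref{prop:model} realizes $\PP$. The uniqueness
of the coset follows from Theorem~\ref{thm:Sisto}(1).

To prove relative finite generation, take a geodesic from $\iota1$ to
$\iota g$. Mark points along it at spacing at most one, including its ends,
and keep those that lie in $\cN_{r+1}(\iota G)$. Two consecutive kept
points are either within distance one of each other, or within distance one
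of a common piece. Choose an element of $G$ near each kept point, using $1$
and $g$ at the ends. There is a finite set $F$, independent of $g$, such
that consecutive elements $a,b$ satisfy $a^{-1}b\in F$ or
$a^{-1}b\in F^{-1}PF$ for some $P\in\PP$. So $F$ is a relative generating
set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
(1) $\Longrightarrow$ (2): By Lemma~\ref{lem:normalize} there is a
nontrivial normalized system. If $G$ is one-ended, then
Corollary~\ref{cor:oneended} shows that $G$ is hyperbolic relative to
horospherical subgroups. These are proper, since the system is nontrivial.
If $G$ is not one-ended, then by Theorem~\ref{thm:DD}(2) it is countable
and locally finite, or it splits nontrivially over a finite subgroup. In
the latter case the Bass--Serre tree satisfies (RH-4), and its vertex
stabilizers are proper subgroups.

(2) $\Longrightarrow$ (1): If $G$ is properly relatively hyperbolic, the
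system of Proposition~\ref{prop:fine} is nontrivial by
Lemma~\ref{lem:maximal}. If $G$ is countable and locally finite, it has an
almost invariant set $U$ that is neither finite nor cofinite. Put
$I(a,b):=\{1\}$ if exactly one of $a,b$ lies in $U$, and
$I(a,b):=\emptyset$ otherwise. This is a nontrivial thin system.

(3) $\Longrightarrow$ (1): This follows from Proposition~\ref{prop:model}.

(2) $\Longrightarrow$ (3): If $G$ is countable and properly relatively
hyperbolic, use a weighted Cayley graph. No neighborhood of a peripheral
coset contains $G$, by Lemma~\ref{lem:maximal}. If $G$ is the union of
finite subgroups $1=G_0<G_1<\cdots$, construct a metric tree on the set $G$
so that its edges have integer lengths, and those of length at most $n$
form a spanning tree of each left coset of $G_n$. The group $G$ is coarsely
embedded in this tree. Taking the edges as pieces gives the required model.
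\end{proof}

\section{Thin systems on countable groups}\label{sec:structure}

The goal of this section is the following replacement for
Corollary~\ref{cor:oneended}, which needs no hypothesis on ends.

\begin{thm}\label{thm:structure}
Let $G$ be a countable group with a thin system. Then $G$ acts on a tree
with finite edge stabilizers, and there is a vertex $o$ with the following
properties. The stabilizer of $o$ is hyperbolic relative to finitely many
horospherical subgroups. The stabilizers of all vertices outside the orbit
of $o$ are horospherical.
\end{thm}

A countable locally finite group acts on a tree with finite stabilizers.
So we may assume that $G$ is the union of infinite finitely generated
subgroups $L=L_1\le L_2\le\cdots$ with $D\subseteq L$. By
Lemma~\ref{lem:normalize} we may assume that the system $J$ is normalized.
We will exhaust $G$ by maximal rigid subgroups. This follows the pattern of
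Higman's criterion for a countable locally free group to be free
\cite{Hig51}.

We often \emph{refine} a tree by equivariantly replacing a vertex with a
tree on which its stabilizer acts. This is possible whenever the incident
edge groups fix vertices of the new tree, and in particular when they are
finite. We also use the following form of accessibility.

\begin{thm}[{\cite[Section~2.5]{GL17}}]\label{thm:GL}
Let $G_0$ be finitely generated, and finitely presented relative to
finitely many subgroups. Consider the $G_0$--trees with finite edge
stabilizers in which each of these subgroups fixes a vertex. There is one
such tree each of whose vertex stabilizers fixes a vertex in every such
tree.
\end{thm}

This is the existence of a relative JSJ tree over finite subgroups. The
next lemma allows us to pass from $G$ to certain subgroups without changing
the meaning of ``horospherical.''

\begin{lem}\label{lem:restrict}
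Let $H\le G$, and let $\Omega$ be the set of left cosets of $L$ that are
not contained in $H$. Suppose $H$ acts on $\Omega$ with finite stabilizers.
\begin{enumerate}
\item $H$ has a normalized thin system whose horospherical subgroups are
exactly the $J$--horospherical subgroups of $H$.
\item If $\Omega=G/L$, then $H$ acts on a tree with finite edge stabilizers
and $J$--horospherical vertex stabilizers.
\end{enumerate}
\end{lem}

\begin{proof}
Assign to each $Y\in\Omega$ a nonempty finite set $\sigma(Y)\subseteq H$,
equivariantly. For $a,b\in H$ put
\[
  J'(a,b):=\Bigl(J(a,b)-\bigcup\Omega\Bigr)\ \cup\
  \bigcup\bigl\{\,\sigma(Y)\bigm| Y\in\Omega,\ Y\cap J(a,b)\ne\emptyset
  \,\bigr\}.
\]
The first term is empty unless $L\le H$. A coset of $L$ that meets $J(a,b)$
also meets $J(a,c)$ or $J(c,b)$. So $J'$ is an invariant thin system on
$H$. Clearly $J$--horospherical subgroups of $H$ are $J'$--horospherical.

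Conversely, let $P\le H$ be infinite and $J'$--horospherical, with finite
set $C$. Fix $h\in P$ with $hC\cap C=\emptyset$. Let $b\in P$ satisfy
$bC\cap C=\emptyset$, and let $x\in J(1,b)$. If $xL\notin\Omega$, then
$x\in\{1,b\}C$. Otherwise $\sigma(xL)$ meets $C$ or $bC$. If it meets $C$,
then it is not contained in $\{h,b\}C$. So $xL$ misses $J(h,b)$, and (T1)
gives $x\in J(1,h)D$. If it meets $bC$, the same argument applied to
$b^{-1}x\in J(1,b^{-1})$ gives $x\in bJ(1,h)D$. Thus
\[
  J(1,b)\subseteq\{1,b\}\bigl(C\cup J(1,h)D\bigr)
\]
for all but finitely many $b\in P$. Hence $P$ is $J$--horospherical.
Adding $\{a,b\}$ to $J'(a,b)$ for $a\ne b$ gives (1).

For (2), let $\cE$ be the set of pairs $(Y,U)$ with $Y\in\Omega$ and $U$ a
$Y$--class. It is an $H$--set with finite stabilizers. Put
$\cE_a:=\{(Y,U)\mid a\in U\}$, so that $h\cE_a=\cE_{ha}$. The cosets
occurring in $\cE_a\triangle\cE_b$ are exactly those that meet $J(a,b)$.
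Each occurs twice, so this set is finite. Apply Theorem~\ref{thm:DD}(1) to
$\cE_1$. If $P$ fixes the vertex $\cE'$ and $a,b\in P$, then
\[
  \cE_a\triangle\cE_b\subseteq\{a,b\}(\cE_1\triangle\cE').
\]
The set $\cE_1\triangle\cE'$ is finite, so $P$ is $J'$--horospherical. By
the preceding paragraph it is $J$--horospherical.
\end{proof}

Let $M_n$ be the subgroup generated by all subgroups of $G$ that are rigid
over $L_n$. In a tree with finite edge stabilizers an infinite group fixes
at most one vertex. Three facts follow.
\begin{itemize}
\item $M_n$ is rigid over $L_n$.
\item $\langle M_n,L_{n+1}\rangle$ is rigid over $L_{n+1}$. Hence
$M_n\le M_{n+1}$, and $G=\bigcup M_n$.
\item If $M_n\cap xLx^{-1}$ is infinite, then $\langle M_n,x\rangle$ is
rigid over $L_n$, so $x\in M_n$. Indeed, if $M_n$ fixes $v$, then this
intersection fixes both $v$ and $xv$.
\end{itemize}
By the third fact, Lemma~\ref{lem:restrict}(1) applies to $M_n$.
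Proposition~\ref{prop:rigid}, Theorem~\ref{thm:completion}, and
Lemma~\ref{lem:maximal} now give the following. \emph{The group $M_n$ is
hyperbolic relative to finitely many horospherical subgroups, and every
infinite horospherical subgroup of $M_n$ is conjugate in $M_n$ into one of
them.}

\begin{lem}\label{lem:step}
The group $M_n$ is a vertex stabilizer of an $M_{n+1}$--tree with finite
edge stabilizers.
\end{lem}

\begin{proof}
If $M_{n+1}$ is horospherical, then it is rigid over $L_n$ and equals
$M_n$. Otherwise let $Q_1,\dots,Q_m$ be its peripheral subgroups. Apply
Theorem~\ref{thm:star} to get a central group $G_0\ge L_{n+1}$ and edge
groups $R_i:=G_0\cap Q_i$. If some $R_i$ were finite, then collapsing the
other edges of the star would give an admissible tree in which $L_{n+1}$
fixes a vertex and $M_{n+1}$ does not. So each $R_i$ is infinite. As a
peripheral subgroup of $G_0$, it is finitely generated
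\cite[Proposition~2.29]{Osi06}. Thus $R_i$ and $Q_i$ are horospherical and
not locally finite.

The group $G_0$ is finitely presented relative to $\{R_i\}$. Since $L_n$ is
finitely generated, $G_0$ is also finitely presented relative to
$\{R_i\}\cup\{L_n\}$. Let $T_0$ be the tree given by Theorem~\ref{thm:GL}
for this family. Let $v$ be the vertex fixed by $L_n$, and let $V$ be its
stabilizer.

We claim that $V$ is rigid over $L_n$. Let $T_V$ be an admissible $V$--tree
in which $L_n$ fixes a vertex, and use it to refine $T_0$ at $v$. In the
refined tree $L_n$ fixes a vertex. So does each $R_i$, because any
conjugate of $R_i$ in $V$ fixes a vertex of $T_V$. Hence $V$ fixes a vertex
of the refined tree, and therefore of the invariant subtree $T_V$.

Now refine the Bass--Serre tree of the star at its central vertex using
$T_0$, and collapse the edges of the star. We obtain an $M_{n+1}$--tree $T$
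with finite edge stabilizers. It is admissible, since each $Q_i$ fixes a
vertex. The stabilizer $V^+$ of the image of $v$ is generated by $V$ and by
conjugates of some of the $Q_i$, each having infinite intersection with
$V$. In an admissible $V^+$--tree these conjugates must fix any vertex that
$V$ fixes. So $V^+$ is rigid over $L_n$, and $V^+\le M_n$. Conversely,
$M_n$ fixes the unique vertex of $T$ fixed by $L_n$. Thus $M_n=V^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $T_1$ be a single vertex $o$, with the trivial action of $M_1$. Given
the $M_n$--tree $T_n$, let $T_{n+1}$ be obtained from the tree of
Lemma~\ref{lem:step} by using $T_n$ to refine the vertex with stabilizer
$M_n$. Then $T_n\subseteq T_{n+1}$ equivariantly, and the vertices and
edges of $T_n$ keep their stabilizers. The union is a $G$--tree with finite
edge stabilizers, and $\Stab(o)=M_1$.

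Let $H$ be the stabilizer of a vertex outside the orbit of $o$. Every
conjugate $xLx^{-1}$ fixes $xo$, so $H\cap xLx^{-1}$ is finite. Therefore
Lemma~\ref{lem:restrict}(2) applies to $H$. Refining all such vertices by
the resulting trees completes the proof.
\end{proof}

\section{Applications to coarse geometry}\label{sec:apps}

\begin{proof}[Proof of Theorem~\ref{thm:invariance}]
Realize $\PP$ by a thin system using Proposition~\ref{prop:fine}, and
transfer it to $G'$ by Lemma~\ref{lem:pullback}. Every infinite
horospherical subgroup of $G'$ is then $\phi$--parabolic. So (2) follows
from Lemma~\ref{lem:normalize} and Corollary~\ref{cor:oneended}. Part (3)
follows from Theorem~\ref{thm:structure}, since a horospherical vertex
stabilizer is either finite or hyperbolic relative to itself.

Under the hypothesis of (1), the system on $G$ is nontrivial, and hence so
is the system on $G'$. The group $G$ is not locally finite. Neither is
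$G'$, because a controlled map sends each finitely generated subgroup into
a coset of a finitely generated subgroup, and a coarse equivalence has
finite fibers. Now apply Theorem~\ref{thm:groups}.
\end{proof}

Gerasimov--Potyagailo \cite{GP16} showed that two relatively hyperbolic
structures on a finitely generated group have a common refinement, and that
this fails for the free group $\FF_\infty$ of countably infinite rank.
Their positive result extends to one-ended groups of any cardinality.

\begin{cor}
Let $G$ be one-ended and hyperbolic relative to each of $\PP_1$ and
$\PP_2$. Consider the infinite subgroups $P_1\cap P_2$, where $P_i$ is
conjugate to a member of $\PP_i$. They fall into finitely many conjugacy
classes, and $G$ is hyperbolic relative to a set of representatives.
\end{cor}

\begin{proof}
Let $I_i$ be an invariant system realizing $\PP_i$. Their union is an
invariant thin system. By Lemma~\ref{lem:maximal}, its maximal infinite
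horospherical subgroups are the stated intersections. Normalize it, and
apply Corollary~\ref{cor:oneended} and Lemma~\ref{lem:maximal}.
\end{proof}

We conclude by showing that part (2) of Theorem~\ref{thm:invariance} is
false for countable groups in general.

\begin{prop}\label{prop:example}
Let $A:=\bigoplus_{n\ge1}\Z/2$ and $G:=A*\FF_2$, so that $(G,\{A\})$ is
relatively hyperbolic. There is a coarse equivalence
$\phi\colon\FF_\infty\to G$. The group $\FF_\infty$ is not hyperbolic
relative to any finite collection of $\phi$--parabolic subgroups.
\end{prop}

\begin{proof}
Let $A_n$ be the sum of the first $n$ factors of $A$, and put
$G_n:=A_n*\FF_2$. Thus $G_0=\FF_2$ and $G_n=G_{n-1}*_{A_{n-1}}A_n$. A
quasi-isometry between nonamenable uniformly discrete spaces of bounded
geometry is at bounded distance from a bijection \cite[Theorem~4.1]{Why99}.
So there are a finite set $E_n\subseteq G_{n-1}$ and a bijection
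$\beta_n\colon G_{n-1}/A_{n-1}\to G_{n-1}$ with $\beta_n(c)\in cE_n$ for
every coset $c$. Translating by a left transversal of $G_{n-1}$, extend
$\beta_n$ to a bijection $G/A_{n-1}\to G$ with the same property.

We construct a graph with vertex set $G$. Start with the edges given by the
basis of $\FF_2$, and give them color $0$. Each left coset of $A_n$ is the
union of two left cosets $c,c'$ of $A_{n-1}$. Join $\beta_n(c)$ to
$\beta_n(c')$ by an edge of color $n$. Every vertex lies on exactly one
edge of each color $n\ge1$.

By induction, the edges of color at most $n$ span a tree on each coset of
$G_n$. Indeed, collapsing the cosets of $G_{n-1}$ leaves the Bass--Serre
tree of $G_{n-1}*_{A_{n-1}}A_n$, with its vertices of valence two
suppressed. Our graph is therefore the Cayley tree of
\[
  G':=\FF_2*\Z/2*\Z/2*\cdots .
\]
This gives a bijection $G'\to G$. It is controlled, because the ends of the
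edges of each color differ by a fixed finite subset of $G$. For the
inverse, let $t\in A_n-A_{n-1}$. For every $a\in G$, the points $a$ and
$at$ differ from the two ends of an edge of color $n$ by elements of a
fixed finite subset of $G_{n-1}$. By induction on $n$ the inverse is
controlled. Since $G'$ contains $\FF_\infty$ with index two, we obtain
$\phi$.

The group $\FF_\infty$ is not finitely generated, so every finite
peripheral collection has a member containing a copy of $\Z$. If that
member were $\phi$--parabolic, there would be a controlled map $\Z\to A$
with finite fibers. This is impossible, because the image of a controlled
map $\Z\to A$ lies in a coset of a finite subgroup.
\end{proof}

\end{document}
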